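\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}[defn]{Example}
\newtheorem{rem}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem*{thm*}{Theorem}

\title{Generalized Kauer moves for (skew) Brauer graph algebras:\\ a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Soto proved that mutating a Brauer graph algebra, or a skew Brauer graph algebra, at an arbitrary set of edges produces the algebra of the graph obtained by a generalized Kauer move. Her proof passes through two coverings, skew group algebras and the surface model of gentle algebras. We give a short proof that stays in the homotopy category of the given algebra and treats the ordinary and skew cases together. It also shows that the multiplicities need not be invertible in the ground field.
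\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

By Rickard's theorem \cite{Ri1}, derived equivalences come from tilting complexes. Over a symmetric algebra, every set of indecomposable projectives gives one, the Okuyama--Rickard complex \cite{Ok}. It is an instance of silting mutation \cite{AI}. The difficulty is to identify its endomorphism algebra.

For a Brauer graph algebra and a single edge, the answer is Kauer's move \cite{Ka,Ai}: each end of the edge slides along a neighbouring edge. Soto defined a move for any set of edges, and showed that it is not in general a composite of Kauer's moves \cite{So1}. She proved that it describes the mutation when all multiplicities are one, using trivial extensions and the surface model of gentle algebras \cite{Sc,OPS}. In \cite{So2} she extended this to arbitrary multiplicities, and then to skew Brauer graphs. Each extension constructs a covering, lifts the move to it, and descends the mutation through a skew group algebra \cite{As,RR,AB}. We prove both main theorems of \cite{So2} at once, in the following form.

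\begin{thm*}[Theorem \ref{thm:main}]
Let $\Gamma$ be a Brauer graph or a skew Brauer graph, with any multiplicities. In the skew case, assume that $\operatorname{char}k\neq2$. Let $\Gamma'$ result from the generalized Kauer move of a set $E$ of edges, and let $B$ and $B'$ be the algebras of $\Gamma$ and $\Gamma'$.
\begin{enumerate}[label=(\arabic*)]
\item The algebras $B$ and $B'$ are derived equivalent.
\item The left mutation of $B$ over the projectives of the edges outside $E$ is a tilting complex with endomorphism algebra $B'$.
\end{enumerate}
\end{thm*}

In \cite{So2} the multiplicities are also required to be invertible in $k$. That hypothesis is not needed here.

The proof starts by indexing the projectives by half-edges. The algebra then has two kinds of generators: $\alpha$ turns around a vertex, and $\eps$ reverses an edge. The relations are
\[
\eps^2=1,\qquad \alpha\eps\alpha=0,\qquad \eps z=z\eps,
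\]
where $z$ is the power of $\alpha$ prescribed by the multiplicity. Loops, leaves and skew edges all obey these same relations. We write down the two corresponding chain maps between the summands of the mutation, and check the relations with two homotopies. This gives a homomorphism from $B'$ to the endomorphism algebra. A trace shows that it is injective, and a dimension count shows that it is onto. No result of \cite{So1,So2} is used, and no case of Kauer's theorem. Rickard's theorem is quoted only to deduce (1) from (2).

The closest earlier arguments are the explicit computations for the mutation of one edge or polygon \cite{Ka,Ai,AZ}; see also \cite{Xi} for fractional Brauer graph algebras. In particular, Aoki and Zhang \cite{AZ} use Happel's formula \cite{Ha} for the dimensions of morphism spaces, as we do. Replacing a doubled vertex of a quiver by a loop is borrowed from the theory of skew-gentle algebras \cite{GP}, and the alternating trace is a classical device. Skew Brauer graph algebras were also introduced, and shown to be symmetric, in \cite{GGV}. For ordinary Brauer graphs, (1) alone follows from the classification in \cite{OZ}, as remarked in \cite{So2}. Our contribution is the uniform computation for an arbitrary set of edges.

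\medskip
\noindent\textbf{Organisation of the paper.} Section \ref{sec:alg} derives the presentation above, together with a basis and a trace form. Section \ref{sec:move} recalls the move and proves the theorem.

\section*{Notations and conventions}
\addcontentsline{toc}{section}{Notations and conventions}

The field $k$ is algebraically closed. Modules are right modules, and both paths and morphisms compose from right to left. We regard $\per(B)$ as the homotopy category of bounded complexes of finitely generated projective $B$-modules. Our complexes lie in degrees $-1$ and $0$, and a chain map $f:X\to Y$ is written $(f^{-1},f^0)$. The null-homotopic maps are the pairs $(ud_X,d_Yu)$ with $u:X^0\to Y^{-1}$.

\section{Skew Brauer graph algebras}\label{sec:alg}

\subsection{Quiver and relations}

We first recall the definitions of \cite[Section 3.1]{So2}.

\begin{defn}
A \emph{skew Brauer graph} $\Gamma=(H,\iota,\sigma,m)$ consists of a finite set $H$ of half-edges, permutations $\iota,\sigma$ of $H$ with $\iota^2=1$, and a function $m:H\to\mathbb Z_{>0}$ constant on $\sigma$-orbits. Write $H_\times$ for the set of fixed points of $\iota$, and $H_\circ$ for its complement. If $H_\times=\varnothing$, then $\Gamma$ is a \emph{Brauer graph}.
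\end{defn}

The \emph{edge} $[h]$ is the $\iota$-orbit of $h$, and the \emph{vertex} $s(h)$ is its $\sigma$-orbit. Let $V$ be the set of vertices, and fix a set $R\subset H$ containing one half-edge of each edge. Put $\ell(h)=m(h)\,|s(h)|$, and call $h$ \emph{truncated} if $\ell(h)=1$. We assume $\operatorname{char}k\ne2$ whenever $H_\times\ne\varnothing$.

As in \cite{So2}, we exclude edges with two truncated halves, and half-edges fixed by both $\iota$ and $\sigma$. Each of these forms a connected component with one edge. On such a component the move is trivial and the mutation is $B$ or $B[1]$, so nothing is lost.

The quiver $Q_\Gamma$ has one vertex over $[h]$ if $h\in H_\circ$, and two if $h\in H_\times$. Every non-truncated $h$ contributes one arrow from each vertex over $[h]$ to each vertex over $[\sigma h]$. An \emph{$h$-path} is a path whose successive arrows are contributed by $h,\sigma h,\sigma^2h,\dots$. A \emph{special $h$-cycle} is a closed $h$-path of length $|s(h)|$. Put $n_\times(h)=|s(h)\cap H_\times|$.

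\begin{defn}
The algebra $B_\Gamma$ is the quotient of $kQ_\Gamma$ by the following relations, in which $C$ is any special $h$-cycle and $C'$ is any special $\iota h$-cycle:
\begin{enumerate}[label=(\Roman*)]
\item $(2^{n_\times(h)}C)^{m(h)}-(2^{n_\times(\iota h)}C')^{m(\iota h)}$, for $h\in H_\circ$;
\item the path $C^{m(h)}$ followed by the first arrow of $C$;
\item an arrow of $h$ followed by an arrow of $\iota\sigma h$, for $\sigma h\in H_\circ$;
\item the path $C^{m(h)}$ with its last arrow redirected to the other vertex over $[h]$, for $h\in H_\times$;
\item the difference of two $h$-paths of length two with the same endpoints, for $\sigma h\in H_\times$.
\end{enumerate}
\end{defn}

The relations generate an admissible ideal, so $B_\Gamma$ is basic. For $H_\times=\varnothing$ it is the usual Brauer graph algebra.

\subsection{A presentation on half-edges}

\begin{defn}
Let $\cB_\Gamma$ be the $k$-linear category with object set $H$, generated by morphisms $\alpha:h\to\sigma h$ and $\eps:h\to\iota h$ for all $h\in H$, subject to
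\begin{equation}\label{eq:rel}
\eps^2=1,\qquad \alpha\eps\alpha=0,\qquad \eps z=z\eps .
\end{equation}
Here $z=z_h$ denotes the endomorphism $\alpha^{\ell(h)}$ of $h$.
\end{defn}

A word in $\alpha$ and $\eps$ determines a morphism once its source is given, so we usually omit indices. The relations imply
\begin{equation}\label{eq:az}
z\alpha=\alpha z=\alpha\eps z\eps=0 .
\end{equation}

\begin{prop}\label{prop:pres}
There is an isomorphism of algebras $B_\Gamma\cong\bigoplus_{g,h\in R}\cB_\Gamma(g,h)$.
\end{prop}

\begin{proof}
We rewrite the relations \eqref{eq:rel} one at a time. For $h\in H_\circ$, the first relation lets us identify $h$ with $\iota h$ by means of $\eps$. For $h\in H_\times$, it amounts to splitting the identity of $h$ into orthogonal idempotents $e_0,e_1$ with $\eps=e_0-e_1$. The generators $\alpha$ split into components accordingly. So the first relation alone gives the path algebra of $Q_\Gamma$, with an extra loop for each truncated half-edge. The generator $\alpha:h\to\sigma h$ is the sum of the arrows of $h$.

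Apart from the extra loops, the second relation is (III) if $\sigma h\in H_\circ$, and (V) if $\sigma h\in H_\times$. Modulo (V), all $h$-paths with the same length and endpoints are equal. Hence each component of $\alpha^n$ is any one of these paths multiplied by their number, which is a power of $2$. In particular $z_h=(2^{n_\times(h)}C)^{m(h)}$ for non-truncated $h\in H_\circ$. The third relation is therefore (I) on $H_\circ$ and (IV) on $H_\times$. Its consequence \eqref{eq:az} is (II).

Finally, let $h$ be truncated. The third relation says that its extra loop equals $z_{\iota h}$, so the loop can be eliminated. The two relations $\alpha\eps\alpha=0$ in which it occurs become $\alpha z_{\iota h}=0$ and $z_{\iota h}\alpha=0$. These follow from (II).
\end{proof}

Every object of $\cB_\Gamma$ is isomorphic to one in $R$. We may thus regard the objects $h$ as projective $B_\Gamma$-modules $P_h$, with
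\[
\Hom(P_g,P_h)=\cB_\Gamma(g,h),\qquad B_\Gamma=\bigoplus_{h\in R}P_h .
\]
For $h\in H_\times$, the module $P_h$ is the sum of the two indecomposable projectives over $[h]$.

\subsection{Basis and trace form}

Give $\mathbb ZV$ the bilinear form for which distinct vertices are orthogonal and $\langle v,v\rangle=m(v)$. Put $w(h)=s(h)+s(\iota h)\in\mathbb ZV$.

\begin{lem}\label{lem:basis}
\begin{enumerate}[label=(\alph*)]
\item The morphisms of $\cB_\Gamma$ with source $h$ have as a basis the words
\[
\eps^a,\qquad \eps^az,\qquad \eps^b\alpha^n\eps^a\qquad\bigl(a,b\in\{0,1\},\ 0<n<\ell(\iota^ah)\bigr).
\]
\item For an endomorphism $x$, let $t(x)$ be the coefficient of $z$ in $x$. Then $t(xy)=t(yx)$, and this pairing between $\cB_\Gamma(g,h)$ and $\cB_\Gamma(h,g)$ is perfect.
\item Every nonzero ideal of $\cB_\Gamma$ contains an endomorphism $z_h+\lambda\eps z_h$ for some $h\in H$ and $\lambda\in k$, where $\lambda=0$ if $h\in H_\circ$.
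\item We have $\dim\cB_\Gamma(g,h)=\langle w(g),w(h)\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Cancelling $\eps\eps$ never destroys a subword $\alpha\eps\alpha$. So, modulo the first two relations, the words $\eps^a$ and $\eps^b\alpha^n\eps^a$ with $n\geq1$ form a basis. The ideal generated by the third relation is spanned by the elements $\eps z-z\eps$ and $z-\eps z\eps$, together with the words with $n>\ell(\iota^ah)$. Indeed, these lie in the ideal by \eqref{eq:az}, and their span is stable under composition with $\alpha$ and $\eps$ on either side.

(b) Define an involution $*$ of the basis, exchanging source and target, by
\[
\eps^a\longleftrightarrow\eps^az,\qquad
\eps^b\alpha^n\eps^a\longleftrightarrow\eps^a\alpha^{\ell-n}\eps^b,
\]
where $\ell=\ell(\iota^ah)$ and $h$ is the source of the word on the left. By \eqref{eq:rel} and \eqref{eq:az}, a product $yx$ of basis words is zero or a basis word, and it equals $z$ exactly when $y=x^*$. This condition is symmetric in $x$ and $y$.

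(c) The basis words involving $\alpha$ span a nilpotent ideal $J$. Hence a nonzero ideal contains a morphism $x\neq0$ with $Jx=0$. The coefficient of a basis word $y$ in $x$ is $t(y^*x)$, which vanishes unless $y^*$ is $1$ or $\eps$. So $x$ is a combination of $z$ and $\eps z$, and both can occur only if they have the same target. Compose with $\eps$ if necessary, and rescale.

(d) For fixed $a,b$, the number of integers $0\le n<\ell(\iota^ag)$ with $\iota^b\sigma^n\iota^ag=h$ is $\langle s(\iota^ag),s(\iota^bh)\rangle$. These triples $(a,b,n)$ index the basis words from $g$ to $h$: take $\eps^b\alpha^n\eps^a$ if $n>0$, and $\eps^{a+b}z^a$ if $n=0$. Now sum over $a$ and $b$.
\end{proof}

We extend $t$ to endomorphisms of direct sums of the $P_h$ by summing over the diagonal entries. Part (b) remains true for such sums.

\section{Generalized Kauer moves for skew Brauer graph algebras}\label{sec:move}

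Fix an $\iota$-stable subset $H'\subset H$, and put $H''=H\setminus H'$.

\subsection{Generalized Kauer moves}

For $c\in H''$, let $c^+$ be the next element of $H''$ around the vertex of $c$; it may be $c$ itself. Let $S(c)$ be the maximal run of elements of $H'$ immediately preceding $c$; it may be empty. The nonempty runs are the \emph{maximal sectors} of \cite{So2}. A vertex is \emph{inner} if it is contained in $H'$, and we then call its half-edges inner too. Every element of $H'$ is either inner or in exactly one $S(c)$.

\begin{defn}
The \emph{generalized Kauer move} of $H'$ removes each run $S(c)$ and reinserts it, in the same order, immediately after $\iota c$. Every vertex keeps its multiplicity. The result is denoted $\Gamma'=\mu^+_{H'}(\Gamma)=(H,\iota,\sigma',m')$.
\end{defn}

Thus the inner vertices do not change, and the cyclic order from $c$ to $c^+$ reads
\begin{equation}\label{eq:move}
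c,\ S(c^+),\ c^+\quad\text{in }\Gamma,\qquad\qquad c,\ S(\iota c),\ c^+\quad\text{in }\Gamma'.
\end{equation}
We identify the vertices of $\Gamma'$ with those of $\Gamma$, and write $s',w',z'$ for the data attached to $\Gamma'$.

\begin{rem}
In \cite{So2} the sectors are moved one at a time. For $S(c)=(h,\dots,\sigma^rh)$, the permutation $\sigma$ is replaced by $(h\ \ c)\,\sigma\,(\sigma^rh\ \ \iota c)$, which is precisely the removal and reinsertion above. Insertions happen only directly after elements of $H''$. They therefore never separate a sector still to be moved from the half-edge that follows it, and the two definitions agree.

Half-edges travel along edges that stay in place, so each connected component keeps its set of half-edges. Components with one edge are unchanged. Hence $\Gamma'$ has no excluded component.
\end{rem}

\begin{ex}
Let $\iota=(1^+\,1^-)(2^+\,2^-)(3)$ and $\sigma=(1^+\,2^+\,3)(1^-)(2^-)$, and take $H'=\{1^+,1^-\}$. Then $1^-$ is inner, and the only nonempty run is $S(2^+)=(1^+)$. So $\sigma'=(2^+\,3)(1^-)(2^-\,1^+)$.
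\end{ex}

\subsection{Compatibility with silting mutations}

Write $B=B_\Gamma=P'\oplus P''$, where $P'$ and $P''$ are the sums of the $P_h$ over $R\cap H'$ and $R\cap H''$. A \emph{left approximation} of $P'$ is a map to an object of $\add P''$ through which every other such map factors. There is a minimal one, $f$, and every left approximation is isomorphic to $f\oplus(0\to X)$ for some $X\in\add P''$. The \emph{left mutation} \cite{AI} is
\[
\mu^+(B;P'')=P''\oplus\Cone(f).
\]
A complex $T\in\per(B)$ is \emph{tilting} if $\Hom(T,T[i])=0$ for $i\ne0$ and $T$ generates $\per(B)$ as a thick subcategory. Rickard's theorem \cite{Ri1,Ri2} says that such a $T$ lifts to a complex of $\End(T)$-$B$-bimodules, and that the derived tensor product with this complex is a derived equivalence.

\begin{thm}\label{thm:main}
The complex $\mu^+(B;P'')$ is tilting, and its endomorphism algebra is isomorphic to $B'=B_{\Gamma'}$. In particular $B$ and $B'$ are derived equivalent, and there is a triangle equivalence
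\[
-\otimes^{\mathbf L}_{B'}\mu^+(B;P''):\per(B')\longrightarrow\per(B).
\]
\end{thm}

We begin by writing down the complex. Define modules $U_h$ and maps $q_c$, $p_h$ as follows.
\begin{itemize}
\item For $c\in H''$, put $U_c=P_c$ and $q_c=\alpha^n:P_c\to P_{c^+}$, where $n\geq1$ is least with $\sigma^nc=c^+$.
\item For $h\in S(\iota c)$, put $U_h=P_c$ and $p_h=\eps\alpha^r:P_h\to U_h$, where $r\geq1$ is least with $\sigma^rh=\iota c$. Note that $r<\ell(h)$.
\item For inner $h$, put $U_h=0$ and $p_h=0$.
\end{itemize}
By \eqref{eq:move}, the module $U_h$ equals $P_c$ from $c$ up to, but not including, $c^+$ in the \emph{new} cyclic order.

For $h\in H''$, let $T_h$ be $P_h=U_h$ placed in degree $0$. For $h\in H'$, let
\[
T_h=\bigl(P_h\xrightarrow{\ d_h\ }U_h\oplus U_{\iota h}\bigr),\qquad d_h=\binom{p_h}{p_{\iota h}\,\eps}.
\]
We call $U_h$ the \emph{first summand} of $T_h^0$ and, for $h\in H'$, we call $U_{\iota h}$ the \emph{second}. They are distinct summands even when $\iota h=h$. For $h\in H'$, the relation $\alpha\eps\alpha=0$ gives
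\begin{equation}\label{eq:key}
\alpha p_h=0,\qquad d_h\alpha=\binom{p_h\alpha}{0}.
\end{equation}
Put $T=\bigoplus_{h\in R}T_h$, with differential $d$.

\begin{lem}\label{lem:tilt}
The complex $T$ is tilting, and $T\cong\mu^+(B;P'')\oplus X$ for some $X\in\add P''$.
\end{lem}

\begin{proof}
A basis word from $h\in H'$ to an element of $H''$ has the form $\eps^b\alpha^n\eps^a$ with $\sigma^n\iota^ah\in H''$. It therefore factors through $p_{\iota^ah}\eps^a$. So $d_h$ is a left approximation of $P_h$, which proves the second assertion.

It follows that every $x:T^{-1}\to T^0$ has the form $yd$, whence $\Hom(T,T[1])=0$. A morphism $T\to T[-1]$ is a map $u:T^0\to T^{-1}$ satisfying $du=0$. Then $t(xu)=t(ydu)=0$ for all $x$, so $u=0$ by Lemma \ref{lem:basis}(b). Finally, $T$ generates $P''$, and hence also $P'$, by the triangles $P_h\to T_h^0\to T_h\to P_h[1]$.
\end{proof}

Next we define the maps that will play the roles of $\eps$ and $\alpha$ for $\Gamma'$. The chain map $\mathsf E:T_h\to T_{\iota h}$ is $\eps$ if $h\in H''$. If $h\in H'$, it is $\eps$ in degree $-1$ and exchanges the two summands in degree $0$.

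The map $\mathsf A:T_h\to T_{\sigma'h}$ is defined as follows.
\begin{itemize}
\item In degree $-1$, it is $\alpha$ if $h$ and $\sigma'h$ both lie in $H'$, in which case $\sigma'h=\sigma h$. Otherwise its source or target is zero in this degree.
\item In degree $0$, it kills the second summand and maps $U_h$ to the first summand $U_{\sigma'h}$. It does so by the identity if $\sigma'h\in H'$, and by $q_c$ if $\sigma'h=c^+\in H''$.
\item If $h$ is inner, we multiply this map by a scalar $\zeta$ with $\zeta^{\ell(h)}=-1$, chosen once for each inner vertex.
\end{itemize}
That $\mathsf A$ is a chain map needs checking only for $h\in H'$. If $\sigma'h\in H'$, then \eqref{eq:key} gives $d_{\sigma h}\alpha=\binom{p_h}{0}$, as required. If $\sigma'h=c^+$, then it gives $q_cp_h=0$, as required.

\begin{prop}\label{prop:functor}
There is a $k$-linear functor $F:\cB_{\Gamma'}\to\per(B)$ with $F(h)=T_h$, $F(\eps)=\mathsf E$ and $F(\alpha)=\mathsf A$. It satisfies
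\begin{equation}\label{eq:Z}
F(z'_h)=\begin{cases}(0,z_h)&\text{if }h\in H'',\\ (-z_h,0)&\text{if }h\in H'.\end{cases}
\end{equation}
\end{prop}

\begin{proof}
We check the relations \eqref{eq:rel} for $\Gamma'$. Clearly $\mathsf E^2=1$.

\smallskip
\emph{The second relation.} Consider $\mathsf{AEA}$ with source $T_h$, and put $g=\sigma'h$.

Suppose that $g\in H'$. In degree $-1$ the composite is a multiple of $\alpha\eps\alpha$, or factors through zero. In degree $0$, the map $\mathsf A$ lands in the first summand, $\mathsf E$ moves this to the second, and $\mathsf A$ kills it. So the composite is zero.

Suppose that $g=c^+\in H''$. The composite vanishes in degree $-1$, and $U_h=P_c$. In $\Gamma'$, the half-edge $\iota g$ is followed by $S(g)$. If $S(g)$ is empty, the only possibly nonzero entry of the composite is $q_{\iota g}\eps q_c$, which is zero. Otherwise $S(g)$ begins with $j=\sigma c$, and the only entry is
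\[
\eps q_c=p_j\alpha:U_h\longrightarrow U_j .
\]
Let $u:T_h^0\to P_j$ be $\alpha$ on the first summand and zero on the second. By \eqref{eq:key}, we have $ud=0$ on $T_h$, and $d_ju$ is the degree $0$ part of the composite. So the composite is null-homotopic.

\smallskip
\emph{The third relation.} Let $Z_h$ be the power of $\mathsf A$ corresponding to $z'_h$. It suffices to prove that $Z_h$ is homotopic to the right side of \eqref{eq:Z}, since the maps listed there commute with $\mathsf E$ by the relation $\eps z=z\eps$ in $\cB_\Gamma$.

If $h$ is inner, then $Z_h=(\zeta^{\ell(h)}z_h,0)=(-z_h,0)$.

Otherwise, $h=c$ or $h\in S(\iota c)$ for some $c\in H''$. During one turn around the vertex in $\Gamma'$, the degree $0$ entries of $\mathsf A$ are identities and the maps $q_c,q_{c^+},\dots$, in this order. Their product is one turn around the same vertex in $\Gamma$. The multiplicity of the vertex is unchanged, so $Z_h$ acts as $z_c$ on the first summand $U_h=P_c$. It is zero on the second summand. It is also zero in degree $-1$, because it factors through $T_{c^+}$. This proves \eqref{eq:Z} for $h=c$.

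For $h\in S(\iota c)$, write $p_h=\eps\alpha^r$. Let $u:T_h^0\to P_h$ be $\alpha^{\ell(h)-r}\eps$ on the first summand and zero on the second. Then $ud_h=z_h$. Since $r<\ell(h)$, equation \eqref{eq:key} shows that $d_hu$ has the single entry $\eps z_{\iota c}\eps=z_c$, on the first summand. Hence
\[
Z_h-(ud_h,d_hu)=(-z_h,0).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:ff}
The functor $F$ is fully faithful.
\end{prop}

\begin{proof}
For a chain endomorphism $f$ of $T_h$, put $\tau(f)=t(f^0)-t(f^{-1})$. This vanishes on null-homotopic maps, because $t(du)=t(ud)$. By \eqref{eq:Z},
\[
\tau\bigl(F(z'_h+\lambda\eps z'_h)\bigr)=t(z_h+\lambda\eps z_h)=1
\]
for each of the endomorphisms in Lemma \ref{lem:basis}(c). So the kernel of $F$ contains none of them, and $F$ is faithful.

It remains to compare dimensions. Put $w(P_h)=w(h)$, extend $w$ additively to direct sums, and set $w(T_h)=w(T_h^0)-w(T_h^{-1})$. Each $T_h$ is isomorphic, through $\mathsf E$ if necessary, to a summand of $T$. By Lemma \ref{lem:tilt}, the Hom complex from $T_g$ to $T_h$ therefore has cohomology only in degree $0$. Taking its Euler characteristic and using Lemma \ref{lem:basis}(d), we get
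\[
\dim\Hom_{\per(B)}(T_g,T_h)=\langle w(T_g),w(T_h)\rangle .
\]
Let $\theta$ be the isometry of $\mathbb ZV$ that negates the inner vertices and fixes the others. If $h\in S(\iota c)$, then $w(U_h)=s(\iota c)+s(c)=s(h)+s'(h)$. If $h$ is inner, then $w(U_h)=0=s(h)-s'(h)$. In both cases
\[
w(U_h)-s(h)=\theta s'(h).
\]
Adding this equation for $h$ and for $\iota h$ gives $w(T_h)=\theta w'(h)$ for $h\in H'$. The same holds for $h\in H''$, whose edge does not move and meets no inner vertex. Therefore
\[
\dim\Hom_{\per(B)}(T_g,T_h)=\langle w'(g),w'(h)\rangle=\dim\cB_{\Gamma'}(g,h),
\]
and $F$ is full.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:ff}, and Proposition \ref{prop:pres} applied to $\Gamma'$, give $\End(T)\cong B'$. Since $B'$ is basic, $T$ has no repeated indecomposable summand. As $P''$ is a summand of $\mu^+(B;P'')$, this forces $X=0$ in Lemma \ref{lem:tilt}. So $\mu^+(B;P'')\cong T$ is tilting with endomorphism algebra $B'$. The last assertion follows from Rickard's theorem.
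\end{proof}

\begin{rem}
The multiplicities were never inverted. The assumption $\operatorname{char}k\neq2$ served only to match $\cB_\Gamma$ with the quiver of a skew Brauer graph in Proposition \ref{prop:pres}. Algebraic closure served only to choose the roots $\zeta$ of $-1$ at the inner vertices.
\end{rem}

\end{document}
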